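\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{\bf A direct approach to the limiting optimal design problem for the infinity Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\diver}{\operatorname{div}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Rossi and Teixeira proved that, as $p\to\infty$, minimizers of the $p$-Dirichlet energy under a volume constraint converge along a subsequence to a minimizer of the Lipschitz constant, which is infinity harmonic where it is positive. We give a short proof of this theorem that uses no equation for the $p$-minimizers. Their accompanying uniqueness theorem is false as stated. We prove a corrected version, which describes all nonnegative minimizers, and we show by examples that the corrections are needed.

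\medskip
\noindent\textbf{Keywords:} Volume constraint, infinity Laplacian, Lipschitz extensions.

\medskip
\noindent\textbf{2020 MSC:} 35R35, 35J94, 35J92, 35D40.
\end{abstract}

\section{Introduction}

Fix a smooth bounded domain $\Omega\subset\mathbb R^n$, a positive Lipschitz function $f$ on $\partial\Omega$, and a number $0<\alpha<|\Omega|$, where $|\cdot|$ is Lebesgue measure. Call a function $v$ \emph{admissible} if $v=f$ on $\partial\Omega$ and the set $\{v>0\}:=\{x\in\Omega: v(x)>0\}$ has measure at most $\alpha$. For $p>n$, let $u_p\in C(\overline\Omega)$ be any minimizer of
\begin{equation}\label{Pp}\tag{$\mathfrak P_p$}
\min\Big\{\int_\Omega|\nabla v|^p\,dx \ :\ v\in W^{1,p}(\Omega)\text{ admissible}\Big\}.
\end{equation}
The quadratic version of this problem goes back to Aguilera, Alt and Caffarelli \cite{AAC}. Existence and regularity for other exponents were studied by Fern\'andez Bonder, Mart\'inez and Wolanski \cite{FMW} and by Oliveira and Teixeira \cite{OT}. Rossi and Teixeira \cite{RT} let $p\to\infty$ and arrived at
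\begin{equation}\label{Pinf}\tag{$\mathfrak P_\infty$}
\min\big\{\Lip(v)\ :\ v\in W^{1,\infty}(\Omega)\text{ admissible}\big\},
\end{equation}
where $\Lip(v)=\sup_{x\ne y}|v(x)-v(y)|/|x-y|$. Our first aim is a simpler proof of their convergence theorem, \cite[Theorem 1]{RT}, in its full generality.

\begin{theorem}\label{t1}
Every sequence of exponents $p\to\infty$ has a subsequence along which $u_p$ converges, uniformly in $\overline\Omega$ and weakly in $W^{1,q}(\Omega)$ for all $1<q<\infty$, to a minimizer $u_\infty$ of \eqref{Pinf}. Moreover
$$
\Delta_\infty u_\infty:=\langle D^2u_\infty\nabla u_\infty,\nabla u_\infty\rangle=0\quad\text{in }\{u_\infty>0\}
$$
in the viscosity sense.
\end{theorem}

The proof in \cite{RT} follows the scheme of Bhattacharya, DiBenedetto and Manfredi \cite{BDM}, which is also presented in \cite{L}. It reaches the equation in three stages. First, $u_p$ is a weak solution of the $p$-Laplace equation in $\{u_p>0\}$. Second, weak solutions are viscosity solutions, by a monotonicity inequality for $|\xi|^{p-2}\xi$. Third, the viscosity inequalities pass to the limit along a sequence of contact points. Later work, such as \cite{CF1}, refers to \cite{RT} for this argument. The other known route proves that the limit is an absolute minimizer and then applies the theorem that absolute minimizers are infinity harmonic \cite{J,ACJ}.

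We replace the three stages by one energy comparison. If a test function violates the limit equation, then truncating $u_p$ by that function lowers the energy, for a single large $p$. The truncation is the familiar one from comparison arguments, and it also appears in \cite[Lemma 2.1]{RT}. The saving comes from applying it to the test function of the \emph{limit} and using minimality directly. We need neither the Euler--Lagrange equation of \eqref{Pp}, nor viscosity solutions for finite $p$, nor their stability. The compactness part of the proof is the classical one from \cite{BDM}.

The second result of \cite{RT} identifies the limit. For $\lambda>0$ set
$$
\psi_\lambda(x)=\max_{y\in\partial\Omega}\big(f(y)-\lambda|x-y|\big)_+,\qquad
\Omega_\lambda=\{\psi_\lambda>0\}=\Omega\cap\bigcup_{y\in\partial\Omega}B_{f(y)/\lambda}(y).
$$
Up to the positive part, $\psi_\lambda$ is McShane's extension \cite{M}. There is a unique $\lambda^\star$ with $|\Omega_{\lambda^\star}|=\alpha$ (Lemma \ref{vol} below). Write $\psi=\psi_{\lambda^\star}$, $\Omega^\star=\Omega_{\lambda^\star}$ and $L=\Lip(f)$. The compatibility condition of \cite{RT} is
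\begin{equation}\label{H}\tag{H}
L=0\quad\text{or}\quad|\Omega_L|\ge\alpha .
\end{equation}
Let $w$ be the solution of
\begin{equation}\label{D}
\Delta_\infty w=0\ \text{ in }\Omega^\star,\qquad w=f\ \text{ on }\partial\Omega,\qquad w=0\ \text{ on }\partial\Omega^\star\cap\Omega,
\end{equation}
extended by zero to $K:=\Omega\setminus\Omega^\star$.

Theorem 2 of \cite{RT} asserts, under \eqref{H}, that $w$ is the only minimizer of \eqref{Pinf}, that $w=\psi$, and that $u_p\to w$. (Statements and numbering refer to the arXiv version.) \emph{Each of these three assertions can fail}, even for constant $f$ and among nonnegative functions, as we show in Section \ref{s5}. That theorem therefore cannot be proved as stated. To formulate a correct version, let $G$ be the interior of $K$ and put
$$
\Psi(x)=\min\Big\{\lambda^\star\dist(x,G),\ \min_{y\in\partial\Omega}\big(f(y)+\lambda^\star|x-y|\big)\Big\}.
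$$

\begin{theorem}\label{t2}
Assume \eqref{H}.
\begin{enumerate}
\item[(a)] The minimum in \eqref{Pinf} is $\lambda^\star$. The nonnegative minimizers are exactly the $\lambda^\star$-Lipschitz functions $v$ with $\psi\le v\le\Psi$. They include $\psi$, $\Psi$ and $w$, and each has positivity set $\Omega^\star$ up to a null set.
\item[(b)] $|\{u_p>0\}\,\triangle\,\Omega^\star|\to0$ as $p\to\infty$.
\item[(c)] If $K=\overline G$, then $w$ is the only nonnegative minimizer that is infinity harmonic in its positivity set, and the whole family $u_p$ converges to $w$, uniformly in $\overline\Omega$ and weakly in every $W^{1,q}(\Omega)$, $1<q<\infty$. Given $\Omega$ and $f$, the condition $K=\overline G$ fails for at most countably many $\alpha$.
\end{enumerate}
\end{theorem}

\begin{remark}
The optimal \emph{shape} is thus the one announced in \cite{RT}. Among nonnegative functions, the three assertions of \cite[Theorem 2]{RT} hold together if and only if $\psi=\Psi$. A sign condition is needed in any statement of uniqueness or of pointwise minimality, since deleting the positive part from $\psi_\lambda$ affects neither admissibility nor the Lipschitz bound.
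\end{remark}

\begin{remark}
For $f\equiv1$, the closest results are due to Crasta and Fragal\`a. In \cite{CF1} they study the Bernoulli problem for the infinity Laplacian. They bound its solution between two distance functions, as in (a), and they use a condition of the type $K=\overline G$ for uniqueness; see also \cite{JPR} for such a condition. In \cite{CF2} they show, for a penalized form of \eqref{Pinf} on convex domains, that uniqueness fails when the cut locus enters the positivity set. Our Example \ref{e1} uses their mechanism.
\end{remark}

The complementary case, \cite[Theorem 3]{RT}, follows in a few lines from the same argument.

\begin{theorem}\label{t3}
If \eqref{H} fails, then \eqref{Pinf} has infinitely many nonnegative minimizers. The smallest is $\psi_L$, and $|\{\psi_L>0\}|<\alpha$.
\end{theorem}

Section \ref{s2} contains the proof of Theorem \ref{t1} and is independent of the rest. Sections \ref{s3} and \ref{s4} prove Theorems \ref{t2} and \ref{t3}. Section \ref{s5} gives the counterexamples, on which no proof depends. We do not treat the results of \cite[Section 5]{RT} on the behavior of the free boundaries.

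\section{Proof of Theorem \ref{t1}}\label{s2}

Recall that a continuous $u$ is \emph{infinity harmonic}, that is, a viscosity solution of $\Delta_\infty u=0$, if for every $\phi\in C^2$ we have $\Delta_\infty\phi\ge0$ at strict local maxima of $u-\phi$ and $\Delta_\infty\phi\le0$ at strict local minima.

The function $\psi_\lambda$ is $\lambda$-Lipschitz, equals $f$ on $\partial\Omega$ when $\lambda\ge L$, and vanishes at distance more than $\max f/\lambda$ from $\partial\Omega$. It is therefore admissible for large $\lambda$, so admissible Lipschitz functions exist.

\medskip
\noindent\textbf{Convergence.} Let $v$ be any admissible Lipschitz function, and let $\|\cdot\|_q$ be the $L^q$ norm for the probability measure $dx/|\Omega|$. By H\"older's inequality and minimality,
\begin{equation}\label{bound}
\|\nabla u_p\|_q\le\|\nabla u_p\|_p\le\|\nabla v\|_p\le\Lip(v)\qquad(q\le p).
\end{equation}
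Since $u_p=v$ on $\partial\Omega$, Poincar\'e's inequality bounds $u_p$ in $W^{1,q}(\Omega)$ for $p\ge q$. The embedding $W^{1,n+1}(\Omega)\subset C(\overline\Omega)$ is compact, so a subsequence converges uniformly to some $u=u_\infty$. A bounded sequence in $W^{1,q}$ that converges uniformly also converges weakly, so this one subsequence serves for every $q$.

\medskip
\noindent\textbf{Minimality.} We have $u=f$ on $\partial\Omega$, and Fatou's lemma gives $|\{u>0\}|\le\alpha$. So $u$ is admissible. Letting $p\to\infty$ and then $q\to\infty$ in \eqref{bound} gives $\|\nabla u\|_\infty\le\Lip(v)$. Hence
$$
|u(x)-u(y)|\le\Lip(v)\,|x-y|
$$
whenever the open segment from $x$ to $y$ lies in $\Omega$. This also holds for $x,y\in\partial\Omega$, where $u=v$. Any other segment with endpoints in $\overline\Omega$ splits into pieces of these two kinds at its first and last points on $\partial\Omega$. Thus $\Lip(u)\le\Lip(v)$, and $u$ minimizes \eqref{Pinf}.

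\medskip
\noindent\textbf{The equation.} Suppose that $u-\phi$ has a strict local maximum at $x_0\in\{u>0\}$ and that $\Delta_\infty\phi(x_0)<0$. Choose a small closed ball $B\subset\Omega$ about $x_0$ on which $u>0$ and $\Delta_\infty\phi<0$. In particular $\nabla\phi\neq0$ on $B$. Add a constant to $\phi$ so that $u<\phi$ on $\partial B$ and $u(x_0)>\phi(x_0)$. Now fix one $p$ in the subsequence, so large that these three inequalities for $u$ hold for $u_p$ as well, and that
$$
\Delta_p\phi:=\diver\big(|\nabla\phi|^{p-2}\nabla\phi\big)
=|\nabla\phi|^{p-4}\big((p-2)\Delta_\infty\phi+|\nabla\phi|^2\Delta\phi\big)<0\quad\text{on }B.
$$
Let $\eta=(u_p-\phi)_+$ in $B$ and $\eta=0$ elsewhere. Then $\eta$ vanishes near $\partial B$, and $\eta(x_0)>0$. Since $u_p>0$ on $B$, no change inside $B$ can enlarge the positivity set, so $u_p-\eta$ is admissible. By the convexity of $|\xi|^p$,
\begin{align*}
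\int_\Omega|\nabla u_p|^p-\int_\Omega|\nabla(u_p-\eta)|^p
&=\int_B\big(|\nabla\phi+\nabla\eta|^p-|\nabla\phi|^p\big)\\
&\ge p\int_B|\nabla\phi|^{p-2}\nabla\phi\cdot\nabla\eta
=-p\int_B\eta\,\Delta_p\phi>0 .
\end{align*}
This contradicts the minimality of $u_p$.

At a strict local minimum with $\Delta_\infty\phi(x_0)>0$, use the competitor $u_p+\eta$ with $\eta=(\phi-u_p)_+$ instead. It is admissible for the same reason, and the computation is the one above for $-u_p$ and $-\phi$. \hfill$\square$

\section{Proof of Theorem \ref{t2}}\label{s3}

The sets $\Omega_\lambda$ are the sublevel sets of one continuous function on $\Omega$:
$$
\Omega_\lambda=\{g<1/\lambda\},\qquad g(x):=\min_{y\in\partial\Omega}\frac{|x-y|}{f(y)} .
$$

\begin{lemma}\label{vol}
Each set $\{g=t\}$, $t>0$, is null. There is a unique $\lambda^\star$ with $|\Omega_{\lambda^\star}|=\alpha$, and $|\Omega_\lambda|-\alpha$ has the sign of $\lambda^\star-\lambda$. In particular, \eqref{H} is equivalent to $L\le\lambda^\star$.
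\end{lemma}

\begin{proof}
A point with $g=t$ lies on the boundary of a ball $B_{tf(y)}(y)$, in which $g<t$. So $\{g=t\}$ has no points of density one, and it is null by Lebesgue's density theorem. Hence $t\mapsto|\{g<t\}|$ is continuous on $[0,\max g]$ and runs from $0$ to $|\Omega|$. It is strictly increasing there, because $\{s<g<t\}$ is open and nonempty when $0\le s<t\le\max g$.
\end{proof}

The next lemma does not assume \eqref{H}.

\begin{lemma}\label{value}
The minimum in \eqref{Pinf} is $m=\max\{L,\lambda^\star\}$, and $\psi_m$ is the smallest nonnegative minimizer.
\end{lemma}

\begin{proof}
Let $v$ be admissible and $\mu=\Lip(v)$. Then $\mu\ge L$, and $\mu>0$ because $\alpha<|\Omega|$. From $v(x)\ge f(y)-\mu|x-y|$ for all $y\in\partial\Omega$ we get $v_+\ge\psi_\mu$. Hence $|\Omega_\mu|\le\alpha$, that is, $\mu\ge\lambda^\star$. On the other hand, $\psi_m$ is admissible and $m$-Lipschitz.
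\end{proof}

To make sense of \eqref{D} we use the solvability of the Dirichlet problem \cite{J,ACJ}. \emph{If $U$ is bounded and open and $h\ge0$ is Lipschitz on $\partial U$, then exactly one function in $C(\overline U)$ is infinity harmonic in $U$ and equals $h$ on $\partial U$. It is nonnegative and has the same Lipschitz constant as $h$.}

\medskip
\noindent\textbf{Proof of Theorem \ref{t2}.} (a) Here $m=\lambda^\star$. Since
$$
\{g>1/\lambda^\star\}\subset G\subset K=\{g\ge1/\lambda^\star\},
$$
the set $K\setminus G$ is null, and so $|G|=|\Omega|-\alpha>0$.

Let $v\ge0$ be a minimizer. Then $v\ge\psi$, so $v>0$ on $\Omega^\star$, which uses up the allowed volume. The open set $\{v>0\}\cap G$ is therefore null, hence empty. Thus $v=0$ on $G$, $v=f$ on $\partial\Omega$ and $\Lip(v)=\lambda^\star$, which together give $v\le\Psi$. In particular $\psi\le\Psi$.

Conversely, $\Psi\le f=\psi$ on $\partial\Omega$ and $\Psi=0$ on $G$. So every $\lambda^\star$-Lipschitz function between $\psi$ and $\Psi$ is admissible, and hence a minimizer. This applies to $\psi$ and $\Psi$ themselves.

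The data in \eqref{D} are the values of $\psi$ on $\partial\Omega^\star$, so $w$ is nonnegative and $\lambda^\star$-Lipschitz on $\overline{\Omega^\star}$. If $x\in\Omega^\star$ and $z\in K$, the segment $[x,z]$ contains a point $a\in\partial\Omega^\star$. As $\psi(z)=0$,
$$
0\le w(x)\le\psi(a)+\lambda^\star|x-a|\le\lambda^\star|z-a|+\lambda^\star|x-a|=\lambda^\star|x-z|.
$$
So $w$ is $\lambda^\star$-Lipschitz on $\overline\Omega$. Being admissible, it is a minimizer.

\smallskip
(b) We have $u_p\ge0$, since otherwise $(u_p)_+$ would have less energy. By Theorem \ref{t1} and (a), every subsequential limit lies above $\psi$. Hence
\begin{equation}\label{below}
\max_{\overline\Omega}\,(\psi-u_p)_+\to0\qquad\text{as }p\to\infty,
\end{equation}
and therefore $|\Omega^\star\setminus\{u_p>0\}|\to0$. Since $|\{u_p>0\}|\le|\Omega^\star|$, the set $\{u_p>0\}\setminus\Omega^\star$ has no larger measure.

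\smallskip
(c) If $K=\overline G$, every nonnegative minimizer vanishes on $K$, so its positivity set is exactly $\Omega^\star$. It is infinity harmonic there if and only if it solves \eqref{D}, that is, if and only if it equals $w$. By Theorem \ref{t1}, every sequence $u_p$ then has a subsequence converging to $w$, so the whole family converges.

The set $K$ is compact. If $x\in K\setminus\overline G$, then $g(x)\ge1/\lambda^\star$ while $g\le1/\lambda^\star$ near $x$. So $1/\lambda^\star$ is a local maximum value of $g$. There are at most countably many such values, since each is the maximum of $g$ over a ball with rational center and radius. Finally, $\lambda^\star$ determines $\alpha$. \hfill$\square$

\section{Proof of Theorem \ref{t3}}\label{s4}

Now $L>\lambda^\star$. By Lemmas \ref{vol} and \ref{value}, $|\Omega_L|<\alpha$, the minimum is $L$, and $\psi_L$ is the smallest nonnegative minimizer. Pick $z\in\Omega\setminus\Omega_L$. For every small $r>0$, the function
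$$
v_r(x)=\max\big\{\psi_L(x),\,L(r-|x-z|)\big\}
$$
is admissible and $L$-Lipschitz, so it is a minimizer. These functions are distinct, because $v_r(z)=Lr$. \hfill$\square$

\section{Counterexamples to uniqueness and convergence}\label{s5}

In both examples $n=2$ and $f\equiv1$, so \eqref{H} holds. With $d=\dist(\cdot,\partial\Omega)$ and $t=1/\lambda^\star$, we have $\Omega^\star=\{d<t\}$ and $\psi=(1-d/t)_+$. We prescribe $t$ and take $\alpha=|\{d<t\}|$.

\begin{example}[$w\ne\psi$, so uniqueness fails]\label{e1}
Let $\Omega$ be a noncircular ellipse. A point $x_0$ of the major axis, close to the center but different from it, has two nearest boundary points $y_1\neq y_2$, and $d(x_0)<\max d$. Take any $t\in(d(x_0),\max d)$, so that $x_0\in\Omega^\star$. For $M>0$ put
$$
c_i(x)=1-|x-y_i|/t,\qquad k=c_2-c_1,\qquad \phi=c_1+\tfrac34k+Mk^2 .
$$
Near $x_0$ we have $M|k|\le\frac14$, and hence $\phi\le\max\{c_1,c_2\}\le\psi$, with equality at $x_0$. Subtracting $|x-x_0|^4$ from $\phi$ makes the contact strict.

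At $x_0$ we have $\nabla k\neq0$ and $|\nabla c_1|=|\nabla c_2|$, so $\nabla\phi\cdot\nabla k=\frac14|\nabla k|^2$. Therefore
$$
\Delta_\infty\phi(x_0)=A+\tfrac M8|\nabla k(x_0)|^4,
$$
with $A$ independent of $M$. This is positive for large $M$, so $\psi$ is not infinity harmonic in $\Omega^\star$. Thus $w$ and $\psi$ are distinct nonnegative minimizers, for a whole interval of values of $\alpha$.
\end{example}

\begin{example}[$u_p\not\to w$ when $K\neq\overline G$]\label{e2}
Let $B$ be the open unit disc and $\Gamma=\{(\cos\theta,\sin\theta):|\theta|<1/20\}$. Let $\Omega\supset B$ be a smooth domain that contains a disc of radius $2$ and satisfies $\partial B\setminus\Gamma\subset\partial\Omega$. For instance, join $B$ to a larger disc by a thin neck. Take $t=1$.

Then $d(0)=1$, $d<1$ on $\overline B\setminus\{0\}$, and $\psi\ge0.95$ on $\partial B$. The origin is an isolated point of $K$, so $w(0)=0$. We claim that $u_p(0)\ge0.9$ for all large $p$.

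Write $E(v)=\int_\Omega|\nabla v|^p$. Truncation gives $0\le u_p\le1$, and comparison with $\psi$ gives $E(u_p)\le|\Omega|$. By \eqref{below}, $u_p>0.9$ on $\partial B$ for large $p$. If $u_p$ has no zero in $B$, then replacing it by $\max\{u_p,0.9\}$ in $B$ preserves admissibility, and minimality forces $u_p\ge0.9$ in $B$. It remains to rule out zeros in $B$ along a sequence $p\to\infty$. By \eqref{below}, such zeros tend to the origin. Below, $C$ and $c$ are positive constants independent of $p$.

\smallskip
\emph{The zero set in $B$ is small but costs a fixed amount of energy.} Let $u_p(\xi)=0$ with $\xi\in B$. The ray from $\xi$ in a unit direction $e$ leaves $B$ after a length $\ell\le1-\xi\cdot e$. If it leaves outside $\Gamma$, then $u_p$ rises from $0$ to $1$ along it. For almost every such $e$ and $p\ge3$, H\"older's inequality gives
\begin{equation}\label{ray}
\int_0^\ell|\nabla u_p(\xi+re)|^p\,r\,dr\ \ge\ \Big(\int_0^\ell r^{-\frac1{p-1}}\,dr\Big)^{1-p}
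=\Big(\frac{p-2}{p-1}\Big)^{p-1}\ell^{2-p}\ \ge\ \frac{\ell^{2-p}}4 .
\end{equation}
For small $|\xi|$, the directions with $\xi\cdot e\ge|\xi|/2$ whose rays avoid $\Gamma$ have angular measure at least $1$. Integrating \eqref{ray} over them gives $|\Omega|\ge\frac14(1-|\xi|/2)^{2-p}$, whence $|\xi|\le C/p$. So the zeros of $u_p$ in $B$ occupy an area at most $C_0p^{-2}$, with $C_0$ independent of $p$.

Next integrate \eqref{ray} over the directions with $e_1<0$, for which $\ell\le1+C/p$. This gives
$$
\int_{B'}|\nabla u_p|^p\ge c,\qquad B':=B\cap\{x_1<\tfrac14\}.
$$

\smallskip
\emph{Filling the hole.} The function $h(x)=1-\frac12(x_1-\frac14)_+$ is at most $1$, and it is less than $0.9$ on $\Gamma$. So $h\le u_p$ on $\partial B$. Let $v=\max\{u_p,h\}$ in $B$ and $v=u_p$ elsewhere. Then $v=1$ on $\partial\Omega$ and on $B'$, and
$$
E(v)\le E(u_p)-c+\pi2^{-p},\qquad |\{v>0\}|\le\alpha+C_0p^{-2}.
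$$

\smallskip
\emph{Restoring the volume.} We use a domain variation, in the spirit of \cite{AAC}. The indicator function of $\Omega^\star$ is not a.e.\ constant in the connected set $\Omega$. Hence some $X\in C_c^\infty(\Omega;\mathbb R^2)$ satisfies $\int_{\Omega^\star}\diver X=-2$. By Theorem \ref{t2}(b), $\int_{\{v>0\}}\diver X\to-2$.

Let $s=C_0p^{-2}$. For large $p$, the map $\Phi=\mathrm{id}+sX$ is a diffeomorphism of $\Omega$, and
$$
|\Phi(\{v>0\})|=|\{v>0\}|+s\int_{\{v>0\}}\diver X+O(s^2)\le\alpha .
$$
So $v\circ\Phi^{-1}$ is admissible. Since $E(v)$ is bounded,
$$
E(v\circ\Phi^{-1})\le(1+Cp^{-2})^{p+1}E(v)\le E(u_p)-c+o(1).
$$
This contradicts minimality and proves the claim. Thus no sequence of minimizers $u_p$ converges uniformly to $w$, and the hypothesis $K=\overline G$ cannot be dropped from Theorem \ref{t2}(c).
\end{example}

\end{document}
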